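\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}[1]{\mathcal P_{#1}}
\newcommand{\Mf}[1]{\underline{\mathbf{Mf}}_{#1}}
\newcommand{\Chart}{\Mf{\tilde I_{\geq t},\tilde J_{\geq t}}}
\newcommand{\Hilb}{\underline{\mathbf{Hilb}}_{X}^{p(z)}}
\newcommand{\PGL}{\mathrm{PGL}(k+1)}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
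\numberwithin{equation}{section}

\begin{document}

\title[Open covers of Hilbert schemes via initial ideals]{Open covers of Hilbert schemes over Cohen-Macaulay quotient rings via initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13P10, 14C05, 13H10}
\keywords{Hilbert scheme, open cover, quasi-stable ideal, marked basis, filter-regular sequence}

\begin{abstract}
Bertone, Cioffi, Orth and Seiler proved that the Hilbert scheme over a Cohen-Macaulay quotient of a polynomial ring by a quasi-stable ideal is covered by relative marked schemes, up to changes of variables that fix the ideal. We give a short direct proof. The openness of the charts follows from one induction on terms, and a chart through a given point is provided by a reverse lexicographic initial ideal.

The proof works in every truncation degree from the Gotzmann number on. It also shows that, for a projective scheme of dimension $k$, an explicit $k$-parameter family of changes of variables is enough.
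\end{abstract}

\maketitle

\section*{Introduction}

Let $\tilde I$ be a saturated quasi-stable ideal of $R=\kk[x_0,\dots,x_n]$, where $\kk$ is an infinite field, and suppose that $R/\tilde I$ is Cohen-Macaulay. Put $X=\Proj(R/\tilde I)$ and $k=\dim X$.

Bertone, Cioffi, Orth and Seiler \cite{BCOS} attach a \emph{relative marked functor} to each quasi-stable ideal $\tilde J\supseteq\tilde I$. Their main theorem \cite[Theorem~5.11]{BCOS} says that these functors, suitably truncated and translated by the linear changes of $x_0,\dots,x_k$, form an open cover of the Hilbert functor of $X$. Covers of this kind were known for Hilbert schemes and Quot schemes on $\mathbb P^n$ (see \cite{BLR,ABRS}).

The proof in \cite{BCOS}, which is the only one we know of, regards $R/\tilde I$ as a free $\kk[x_0,\dots,x_k]$-module and compares marked bases of ideals with marked bases of submodules. It then invokes three earlier results: the algorithm that brings a submodule into quasi-stable position \cite[Corollary~7.4 and Lemma~7.5]{ABRS}, the cover of the Hilbert scheme of $\mathbb P^n$ \cite[Proposition~10.3]{ABRS}, and the openness of marked functors \cite[Proposition~6.13]{BCR}.

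We give a proof that uses none of these results, and neither marked modules nor reduction relations. Apart from basic facts on associated primes, it needs Macaulay's basis theorem and the local freeness of the graded pieces of a flat family, both stated in Section~\ref{sec:prelim}. The case $X=\mathbb P^n$ is proved along with the others.

There are two steps. First, if the terms outside a quasi-stable ideal span a quotient ring up to the degree of the Pommaret basis, then they span it in all degrees (Lemma~\ref{lem:span}). Hence a chart is the complement of the support of a finitely generated module, and is open (Proposition~\ref{prop:open}). Second, the variables $x_{k+1},\dots,x_n$ are nilpotent modulo any ideal $J\supseteq\tilde I$, so linear forms in $x_0,\dots,x_k$ suffice to avoid associated primes. In the resulting coordinates the initial ideal of $J$ is quasi-stable (Proposition~\ref{prop:initial}). It contains $\tilde I$ because $\tilde I$ is monomial, and its chart contains $J$ (Theorem~\ref{thm:main}).

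Both steps are built from known ideas. Lemma~\ref{lem:span} is the existence half of the normal form theorem for marked sets (see \cite{CMR,LR,ABRS}); a comparison of ranks lets us do without the uniqueness half. Marked schemes are obtained from the standard open sets of a Grassmannian in \cite{BLR,LR,BCR}, and Proposition~\ref{prop:open} is a variant of that idea. The link between filter-regular sequences and the reverse lexicographic order goes back to Bayer and Stillman \cite[Lemma~2.2]{BS}; see also Trung \cite{Trung} and, for the relation with quasi-stability, \cite{BG,Seiler,CS}. The closest antecedent of Proposition~\ref{prop:initial} is due to Bermejo and Gimenez \cite{BG}, who reach quasi-stable position from Noether position by a triangular change of the variables of the Noether normalisation. Our contribution is to show that these ideas alone give the theorem, and we prove each of them in the form we need.

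The argument gives a slightly stronger statement (Remark~\ref{rem:compare}), and Example~\ref{ex:nonCM} shows that the Cohen-Macaulay hypothesis cannot simply be deleted. We do not address the other topics of \cite{BCOS}, such as the equations of the charts and the lex-points.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ and $B$ are Noetherian $\kk$-algebras, $\LL$ is a field extension of $\kk$, and $R_A=A[x_0,\dots,x_n]$. All polynomials and ideals of $R_A$ are homogeneous, and $J_{\geq t}=\bigoplus_{d\geq t}J_d$. The variables are ordered by $x_0<\dots<x_n$, and $\min(u)$ is the smallest variable dividing a term $u\neq1$. We use the same letter for a monomial ideal $M\subseteq R$ and for $MR_A$. The set of terms outside $M$ is $\NN(M)$, and $\langle\NN(M)\rangle_A$ is its $A$-span.

\subsection{Quasi-stable ideals}

The \emph{Pommaret cone} of a term $w$ consists of the products of $w$ with the terms in the variables $\leq\min(w)$; the cone of $1$ consists of all terms. Thus $u$ lies in the cone of $w$ exactly when $w$ occurs in the chain $u,\,u/\min(u),\,\dots,\,1$ obtained by dividing repeatedly by the smallest variable.

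\begin{definition}
A monomial ideal $M$ is \emph{quasi-stable} if its set of terms is the disjoint union of the Pommaret cones of finitely many terms. These terms form the \emph{Pommaret basis} of $M$.
\end{definition}

For any monomial ideal $M$, put
\[
\PP{M}:=\{u\in M \text{ a term}\mid u=1 \text{ or } u/\min(u)\notin M\}.
\]
The chain of a term of $M$ meets $\PP M$ exactly once, at its last member in $M$. So the cones of the elements of $\PP M$ partition the terms of $M$. Any such partition must use all these cones, since an element of $\PP M$ lies in the cone of no other term of $M$. Therefore \emph{$M$ is quasi-stable if and only if $\PP M$ is finite}, and then $\PP M$ is its Pommaret basis. In that case $M_{\geq t}$ is quasi-stable too, because $\PP{M_{\geq t}}$ and $\PP M$ agree in degrees greater than $t$.

\subsection{Initial ideals}

Initial terms and initial ideals are taken in the degree reverse lexicographic order: of two terms of the same degree, the larger is the one with the smaller exponent at the first of $x_0,x_1,\dots$ where they differ. In particular, for $0\neq h\in\LL[x_i,\dots,x_n]$ and $h'\in(x_0,\dots,x_{i-1})$ of the same degree,
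\begin{equation}\label{eq:revlex}
\ini(h+h')=\ini(h).
\end{equation}

\begin{theorem}[{Macaulay, see \cite[Theorem 15.3]{Eis}}]\label{thm:macaulay}
Every ideal $J\subseteq R_\LL$ satisfies $R_\LL=J\oplus\langle\NN(\ini J)\rangle_\LL$. In particular, $J$ and $\ini J$ have the same Hilbert function.
\end{theorem}

\subsection{The Hilbert functor}

Fix a Hilbert polynomial $p(z)$ and let $r$ be its Gotzmann number. We only use that $r\geq0$ bounds the regularity of the saturated ideals $J\subseteq R_\LL$ for which $R_\LL/J$ has Hilbert polynomial $p(z)$. The next statement is part of the classical construction of the Hilbert scheme (see \cite[Lectures 7, 14 and 15]{Mum}).

\begin{theorem}\label{thm:flat}
Let $Z\subseteq\mathbb P^n_A$ be a closed subscheme, flat over $A$, whose fibres have Hilbert polynomial $p(z)$, and let $I_Z$ be its saturated ideal. Then $(R_A/I_Z)_d$ is locally free of rank $p(d)$ for every $d\geq r$.
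\end{theorem}

Indeed, $\mathcal I_Z(d)$ and $\mathcal O_Z(d)$ have no higher cohomology on the fibres. By cohomology and base change, $H^0(\mathcal O_Z(d))$ is then locally free of rank $p(d)$ and equal to $(R_A/I_Z)_d$.

For $X=\Proj(R/\tilde I)$, the set $\Hilb(A)$ consists of the subschemes $Z$ as above that lie in $X_A$. For every $t\geq r$, the map $Z\mapsto(I_Z)_{\geq t}$ identifies it with
\begin{equation}\label{eq:hilb}
\left\{\text{ideals } J\subseteq R_A\ \middle|\
\begin{array}{l}
\tilde I_{\geq t}\subseteq J\subseteq (R_A)_{\geq t}, \text{ and } (R_A/J)_d \text{ is}\\
\text{locally free of rank } p(d) \text{ for all } d\geq t
\end{array}\right\}.
\end{equation}
To see this, note that an ideal $J$ in \eqref{eq:hilb} defines a flat family $Z\subseteq X_A$ with Hilbert polynomial $p(z)$. For $d\geq t$ the surjection $(R_A/J)_d\to(R_A/I_Z)_d$ is bijective, since both modules are locally free of rank $p(d)$, and so $J=(I_Z)_{\geq t}$. In this description a morphism $A\to B$ acts by $J\mapsto JR_B$.

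A subfunctor $F$ of $\Hilb$ is \emph{open} if for every $J\in\Hilb(A)$ there is an open set $U\subseteq\Spec A$ such that, for every $A\to B$, we have $JR_B\in F(B)$ exactly when $\Spec B$ maps into $U$. Open subfunctors form an \emph{open cover} if every point with values in a field belongs to one of them. This means that the corresponding open subschemes cover the Hilbert scheme (see \cite[Section VI.1]{EH}).

\section{Relative marked functors}\label{sec:functors}

In this section $\tilde I\subseteq\tilde J$ are quasi-stable ideals of $R$.

\begin{definition}[{\cite[Definitions 3.1, 3.3 and 4.1]{BCOS}}]\label{def:marked}
Let $H$ consist of one polynomial $h_u\in u+\langle\NN(\tilde J)\rangle_A$ for each $u\in\PP{\tilde J}\setminus\PP{\tilde I}$, and put $J=(H)+\tilde I$. The set $H$ is a \emph{$\PP{\tilde J}$-marked basis relative to $\tilde I$} if
\[
R_A=\tilde I\oplus\bigl(\langle\NN(\tilde I)\rangle_A\cap J\bigr)\oplus\langle\NN(\tilde J)\rangle_A.
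\]
The \emph{relative marked functor} $\Mf{\tilde I,\tilde J}$ sends $A$ to the set of ideals $J$ that arise from such bases. Morphisms act by extension of ideals.
\end{definition}

Since $\tilde I\subseteq J$ and $R_A=\tilde I\oplus\langle\NN(\tilde I)\rangle_A$, the first two summands add up to $J$. So the condition just says that $R_A=J\oplus\langle\NN(\tilde J)\rangle_A$. All that we need about these functors follows from the next lemma.

\begin{lemma}\label{lem:span}
Let $M$ be a monomial ideal and $J\subseteq R_A$ an ideal. If the $A$-module $W=J+\langle\NN(M)\rangle_A$ contains $\PP M$, then $W=R_A$.
\end{lemma}

\begin{proof}
The module $W$ contains $\NN(M)\cup\PP M$, and hence contains $1$. Suppose that some term $u$ is not in $W$. Choose $u$ of least degree and, subject to this, with $x_i=\min(u)$ as small as possible. Then $u/x_i\in W$, so $u/x_i$ is congruent modulo $J$ to a combination of terms $v\in\NN(M)$ of degree $\deg u-1$. For one of these terms we must have $x_iv\notin W$. The choice of $u$ forces $\min(x_iv)=x_i$. As $v\notin M$, it follows that $x_iv\in\NN(M)\cup\PP M\subseteq W$, a contradiction.
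\end{proof}

\begin{proposition}\label{prop:description}
An ideal $J\subseteq R_A$ belongs to $\Mf{\tilde I,\tilde J}(A)$ if and only if $\tilde I\subseteq J$ and $R_A=J\oplus\langle\NN(\tilde J)\rangle_A$.
\end{proposition}

\begin{proof}
We have seen that the conditions are necessary. If they hold, let $H$ consist of the components in $J$ of the terms of $\PP{\tilde J}\setminus\PP{\tilde I}$, and put $J'=(H)+\tilde I\subseteq J$. Then $J'+\langle\NN(\tilde J)\rangle_A$ contains $\PP{\tilde J}$, so it equals $R_A$ by Lemma~\ref{lem:span}. Since $J\cap\langle\NN(\tilde J)\rangle_A=0$, we get $J'=J$.
\end{proof}

Let $Q_{p(z),\tilde I}$ be the set of saturated quasi-stable ideals $\tilde J\supseteq\tilde I$ such that $R/\tilde J$ has Hilbert polynomial $p(z)$.

\begin{proposition}\label{prop:open}
If $\tilde J\in Q_{p(z),\tilde I}$ and $t\geq r$, then $\Chart$ is an open subfunctor of $\Hilb$.
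\end{proposition}

\begin{proof}
Put $M=\tilde J_{\geq t}$. By Theorem~\ref{thm:flat} with $A=\kk$, the set $\NN(M)$ has $p(d)$ terms in each degree $d\geq t$. So $\Chart$ is a subfunctor of $\Hilb$, by Proposition~\ref{prop:description} and \eqref{eq:hilb}.

Given $J\in\Hilb(A)$, consider the natural maps
\[
\varphi_d\colon\langle\NN(M)_d\rangle_A\longrightarrow(R_A/J)_d\qquad(d\geq0).
\]
Each is a map between locally free modules of the same rank, and is the identity for $d<t$. Hence $\varphi_d\otimes_AB$ is bijective as soon as it is surjective. By Proposition~\ref{prop:description}, the ideal $JR_B$ lies in $\Chart(B)$ if and only if all the maps $\varphi_d\otimes_AB$ are surjective. By Lemma~\ref{lem:span} it is enough to require this for $d\leq D$, where $D$ bounds the degrees in the finite set $\PP M$. So the condition is $C\otimes_AB=0$, where $C=\bigoplus_{d\leq D}\coker\varphi_d$. As $C$ is finitely generated, this says that $\Spec B$ maps into the open set $\Spec A\setminus\Supp C$.
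\end{proof}

\section{The open cover over a Cohen-Macaulay quotient ring}\label{sec:cover}

Now let $\tilde I\neq R$ be a saturated quasi-stable ideal such that $R/\tilde I$ is Cohen-Macaulay. Let $k\leq n$ be the largest integer such that $\tilde I$ is generated by terms in $x_{k+1},\dots,x_n$. The following fact is known (see \cite[Theorem 3.20]{Seiler}), and we include the short proof.

\begin{lemma}\label{lem:radical}
The radical of $\tilde I$ is $\mathfrak p=(x_{k+1},\dots,x_n)$.
\end{lemma}

\begin{proof}
We may assume $\tilde I\neq0$. Take a minimal generator $u$ with $\min(u)=x_{k+1}$, so that $v=u/x_{k+1}\notin\tilde I$. For $j>k$ and $s\gg0$ the term $x_j^su$ is not in the finite set $\PP{\tilde I}$, and hence $x_j^sv\in\tilde I$. Thus a power of $\mathfrak p$ kills a non-zero element of $R/\tilde I$, and $\mathfrak p$ lies in an associated prime of $\tilde I$. A Cohen-Macaulay ring has no embedded primes, so $\mathfrak p\supseteq\tilde I$ is a minimal prime of $\tilde I$. It is the only one, because every minimal prime is generated by some of $x_{k+1},\dots,x_n$.
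\end{proof}

In particular $k=\dim X\geq0$, since $\tilde I$ is saturated. As in \cite{BCOS}, we write $\PGL$ for the group of invertible linear changes of variables over $\kk$ that preserve $\langle x_0,\dots,x_k\rangle_\kk$ and fix each of $x_{k+1},\dots,x_n$. An element $g$ of this group fixes the generators of $\tilde I$, and so acts on $\Hilb$. The translate of a chart is defined by
\[
\Chart^{\,g}(A):=\{g^{-1}(J)\mid J\in\Chart(A)\}.
\]
For $a=(a_0,\dots,a_{k-1})\in\kk^k$, consider the basis of $R_1$ given by
\[
\ell_i=x_i+a_ix_{i+1}+\dots+a_i^{k-i}x_k\quad(i<k),\qquad \ell_i=x_i\quad(i\geq k),
\]
and define $g_a\in\PGL$ by $g_a(\ell_i)=x_i$ for all $i$.

\begin{proposition}\label{prop:initial}
Let $J\subseteq R_\LL$ be a saturated ideal that contains a power of each of $x_{k+1},\dots,x_n$. Then $\ini(g_a(J))$ is saturated and quasi-stable for some $a\in\kk^k$.
\end{proposition}

\begin{proof}
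Put $\mathfrak m=(x_0,\dots,x_n)$ and $E_i=R_\LL/(J+(\ell_0,\dots,\ell_{i-1}))$ for $0\leq i\leq n$. We choose $a_0,a_1,\dots$ in turn so that $\ell_i$ lies in no associated prime $\mathfrak q\neq\mathfrak m$ of $E_i$. Such a prime contains $\ell_0,\dots,\ell_{i-1}$ and $x_{k+1},\dots,x_n$. Hence there is none for $i>k$, and for $i\leq k$ it misses one of $x_i,\dots,x_k$. This settles the case $i=k$. For $i<k$ it shows that $x_i+x_{i+1}T+\dots+x_kT^{k-i}$ is a non-zero polynomial in $T$ over the domain $R_\LL/\mathfrak q$. So each of the finitely many primes $\mathfrak q$ excludes only finitely many values of $a_i$, and the choice is possible because $\kk$ is infinite.

The kernel $K_i$ of multiplication by $\ell_i$ on $E_i$ now has no associated prime other than $\mathfrak m$, so it vanishes in large degrees. Moreover $K_0=0$, because $J$ is saturated. Replacing $J$ by $g_a(J)$, we may assume that $\ell_i=x_i$ for all $i$.

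Let $u\neq1$ be a term of $\PP{\ini J}$ and let $x_i=\min(u)$. We claim that $K_i$ is non-zero in degree $\deg u-1$. Take $f\in J$ with $\ini(f)=u$. By \eqref{eq:revlex}, no term of $f$ lies in $\LL[x_{i+1},\dots,x_n]$. Therefore
\[
f\equiv x_ih \pmod{(x_0,\dots,x_{i-1})},\qquad h\in\LL[x_i,\dots,x_n],\quad \ini(h)=u/x_i,
\]
and the class of $h$ lies in $K_i$. If this class were zero, then $h+h'\in J$ for some $h'\in(x_0,\dots,x_{i-1})$ of the same degree. By \eqref{eq:revlex} we would get $u/x_i\in\ini J$, contrary to $u\in\PP{\ini J}$. This proves the claim.

It follows that the degrees in $\PP{\ini J}$ are bounded, so $\ini J$ is quasi-stable. Since $K_0=0$, no term of $\PP{\ini J}$ is divisible by $x_0$. This means that $(\ini J:x_0)=\ini J$, so $\ini J$ is saturated.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kk$ be infinite, let $\tilde I\subset R$ be a saturated quasi-stable ideal with $R/\tilde I$ Cohen-Macaulay, and put $X=\Proj(R/\tilde I)$. For every Hilbert polynomial $p(z)$ with Gotzmann number $r$ and every $t\geq r$,
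\[
\Hilb=\bigcup_{g\in\PGL}\ \bigcup_{\tilde J\in Q_{p(z),\tilde I}}\Chart^{\,g}
\]
is an open cover. It remains one if $g$ runs only over the $g_a$ with $a\in\kk^k$.
\end{theorem}

\begin{proof}
The functors on the right are open subfunctors by Proposition~\ref{prop:open}, since $\PGL$ acts on $\Hilb$ by automorphisms.

Let $J\supseteq\tilde I$ be the saturated ideal of a point of $\Hilb(\LL)$. By Lemma~\ref{lem:radical} and Proposition~\ref{prop:initial}, there is $g=g_a$ such that $\tilde J=\ini(g(J))$ is saturated and quasi-stable. The ideal $g(J)$ contains the monomial ideal $g(\tilde I)=\tilde I$, and hence so does $\tilde J$. By Theorem~\ref{thm:macaulay} we have $\tilde J\in Q_{p(z),\tilde I}$ and
\[
R_\LL=g(J)_{\geq t}\oplus\langle\NN(\tilde J_{\geq t})\rangle_\LL .
\]
Proposition~\ref{prop:description} now gives $J_{\geq t}\in\Chart^{\,g}(\LL)$.
\end{proof}

\begin{remark}\label{rem:compare}
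For $t=\max\{\reg(\tilde I),r\}$, the first assertion is \cite[Theorem 5.11]{BCOS}. The regularity of $\tilde I$ plays no role above. Nor does the assumption made there that $p(z)$ is eventually at most the Hilbert polynomial of $X$: if it fails, both sides are empty.
\end{remark}

We close with two examples, which use the following observation. If $J$ is a saturated \emph{monomial} ideal and $J_{\geq t}\in\Chart(\kk)$ with $\tilde J\in Q_{p(z),\tilde I}$, then $J_{\geq t}$ and $\tilde J_{\geq t}$ contain the same terms by Proposition~\ref{prop:description}. So $J=\tilde J$, and $J$ is quasi-stable.

\begin{example}
In $\kk[x_0,x_1,x_2]$, let $\tilde I=(x_2^2)$ and $J=(x_2^2,x_0x_1)$, so that $k=1$ and $p(z)=4$. The set $\PP J$ contains $x_0x_1^s$ for all $s\geq1$, so the point defined by $J$ lies in no untranslated chart. The associated primes of $J$ are $(x_0,x_2)$ and $(x_1,x_2)$, and $\ell_0=x_0+a_0x_1$ avoids them whenever $a_0\neq0$. Then $g_a(J)=(x_2^2,\,x_0x_1-a_0x_1^2)$, and the proof gives the chart of $\tilde J=(x_2^2,x_1^2)$, with $\PP{\tilde J}=\{x_2^2,x_1^2,x_1^2x_2\}$.
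\end{example}

\begin{example}\label{ex:nonCM}
Without the Cohen-Macaulay hypothesis the charts may fail to cover, even if all linear changes of variables that preserve $\tilde I$ are allowed. Assume $\operatorname{char}\kk\neq2$, and in $\kk[x_0,\dots,x_3]$ take
\[
\tilde I=(x_3^2,\,x_3x_2^2,\,x_3x_1^2)\subset J=(x_3,\,x_1x_2).
\]
Both ideals are saturated, and $\PP{\tilde I}=\{x_3^2,x_3x_2^2,x_3x_1^2,x_3x_2x_1^2\}$ is finite. A change of variables $g$ that preserves $\tilde I$ preserves its radical $(x_3)$, and hence also $(\tilde I:x_3)=(x_3,x_2^2,x_1^2)$. Modulo $x_3$, the only linear forms whose squares lie in $(x_2^2,x_1^2)$ are the multiples of $x_1$ and those of $x_2$. Therefore $g(J)=J$. But $J$ is not quasi-stable, since $x_1x_2^s\in\PP J$ for all $s\geq1$. So the conic defined by $J$ lies in no translated chart.
\end{example}

\end{document}
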